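\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}

\newcommand{\val}{\mathfrak{v}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\wei}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{Full-rank Valuations and Prime Initial Ideals by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
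\maketitle

\begin{abstract}
Let $A=S/I$ be a (multi-)homogeneous coordinate ring with a full-rank valuation $\val$, and let $M$ be the matrix of values of the generators. Bossinger's theorem says that the columns of $M$ generate the value semi-group exactly when $M$ has full rank and $\init_M(I)$ is prime. We give a short, self-contained proof. Both conditions say that $\dim A_m$ is the number of distinct sums of $m$ columns of $M$, for every $m$. This follows from a single count, applied once to $A$ and once to $S/\init_M(I)$.
\end{abstract}

\section{Introduction}

Toric degenerations of a projective variety can be obtained from full-rank valuations with finitely generated value semi-group \cite{An13}, and also from toric initial ideals. Kaveh and Manon related the two constructions through their theory of Khovanskii bases \cite{KM19}. Building on that theory, Bossinger \cite{Bos21} showed that one initial ideal decides whether the values of given algebra generators generate the value semi-group. She applied this criterion to string polytopes and to plabic graphs. The purpose of this note is to prove it by elementary means.

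Let $S=\CC[x_{ij}\mid 1\le i\le s,\ 1\le j\le k_i]$ be the total coordinate ring of $\mathbb P^{k_1-1}\times\dots\times\mathbb P^{k_s-1}$. Let $I\subset S$ be a multi-homogeneous prime ideal, and suppose $A=S/I$ has Krull dimension $d$. Consider a full-rank valuation $\val:A\setminus\{0\}\to(\ZZ^d,\prec)$ and the matrix $M$ with columns $\val(\bar x_{ij})$. We write $A_m$ for the part of $A$ of total degree $m$, and $\Gamma_m$ for the set of sums of $m$ columns of $M$, repetitions allowed. The following is Theorem~\ref{thm:main} below.

\begin{theorem*}
The following are equivalent:
\begin{itemize}
\item[(a)] the value semi-group $S(A,\val)$ is generated by the $\val(\bar x_{ij})$;
\item[(b)] $\rank M=d$ and $\dim A_m=|\Gamma_m|$ for all $m\ge0$;
\item[(c)] $\rank M=d$ and $\init_M(I)$ is prime.
\end{itemize}
\end{theorem*}

The equivalence of (a) and (c) is \cite[Theorem~1]{Bos21} in its full generality: the order $\prec$ is arbitrary, and $\val$ is not assumed to respect the grading.

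The idea is that (b) mentions only the matrix $M$ and the Hilbert function of $A$, and that $B=S/\init_M(I)$ has the same Hilbert function. We prove (a)$\Leftrightarrow$(b) by counting values. If $B$ is a domain, it carries a lowest-weight valuation for which (a) holds by definition, so the same count gives (b). Conversely, (b) forces the graded pieces of $B$ to be lines spanned by monomials, and then $B$ is a domain.

\paragraph{Earlier proofs.}
The proof in \cite{Bos21} identifies $\val$ with the weight quasi-valuation $\val_M$. From \cite{KM19} it uses the construction of $\val_M$ and its associated graded algebra, the higher Gr\"obner region, adapted standard monomial bases, one-dimensional leaves, and the characterization of Khovanskii bases by an equality of ideals \cite[Theorem~2.17]{KM19}. It also uses the isomorphism $\gr_\val(A)\cong\CC[S(A,\val)]$ and a comparison of heights.

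The shortest route we can assemble from the literature omits the quasi-valuations. It still needs one-dimensional leaves, the comparison of heights, and the characterization by ideals. The last of these extends \cite[Theorem~11.4]{St96} and rests on the subduction algorithm; see \cite[Theorem~2.19]{Sch24} for a graded version and a discussion of termination. Of these three ingredients we keep only the first, and we prove it. No associated graded algebra, toric ideal or Gr\"obner basis enters our proof of the theorem. We quote only two textbook facts on dimension, stated in \S\ref{sec:notation}.

\paragraph{Sources of the ideas.}
Lemma~\ref{lem:initial} is standard (compare \cite[\S15]{Eis95} and \cite[Corollary~3]{Bos21}). Lemma~\ref{lem:equal} adapts the classical argument for Abhyankar's inequality \cite{Ab56}, which is the source of one-dimensional leaves in \cite[Theorem~2.3]{KM19}. For homogeneous valuations, its statement about degrees corresponds to \cite[Remark~2.6]{IW18}. Computing dimensions by counting values is basic to the theory of Newton--Okounkov bodies \cite{LM09,KK12}. Proposition~\ref{prop:count} is the analogue for valuations of the Hilbert function test for SAGBI bases, as in \cite[Lemma~1]{BC23}. Our contribution is to apply this test to $B$ as well as to $A$, and to track degrees in Abhyankar's argument so that $\val$ need not be assumed homogeneous.

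\medskip
Definitions are collected in \S\ref{sec:notation}. In \S\ref{sec:main} we prove the theorem and then recover the consequences drawn from it in \cite[Corollary~2]{Bos21}.

\section{Notation}\label{sec:notation}

We number the variables of $S$ as $x_1,\dots,x_n$. Unless we say otherwise, \emph{degree} and \emph{homogeneous} refer to the total degree $\deg x^u=|u|=u_1+\dots+u_n$. A multi-homogeneous ideal is homogeneous in this sense, which is all the theorem requires. We use the following facts \cite[Chapters~8 and~13]{Eis95}.
\begin{itemize}
\item[(D1)] The Krull dimension of a finitely generated $\CC$-algebra that is a domain equals the transcendence degree of its fraction field over $\CC$.
\item[(D2)] The Krull dimension of a quotient of $S$ by a homogeneous ideal is determined by its Hilbert function.
\end{itemize}

Fix a linear order $\prec$ on $\ZZ^d$ compatible with addition. Let $R$ be the quotient of $S$ by a homogeneous prime ideal, and write $\bar F\in R$ for the class of $F\in S$.

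\begin{definition}
A \emph{valuation} on $R$ is a map $\nu:R\setminus\{0\}\to\ZZ^d$, extended by $\nu(0)=\infty$, that vanishes on $\CC^*$ and satisfies
\[
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\succeq\min\{\nu(f),\nu(g)\}.
\]
Its \emph{value semi-group} is $S(R,\nu)=\nu(R\setminus\{0\})$. It has \emph{full rank} if $S(R,\nu)$ generates a group whose rank is the Krull dimension of $R$. Its \emph{weighting matrix} is the $d\times n$ matrix with columns $\nu(\bar x_1),\dots,\nu(\bar x_n)$. As in \cite{Bos21}, speaking of this matrix presupposes that all $\bar x_i$ are nonzero.
\end{definition}

A valuation extends to the fraction field by $\nu(f/g)=\nu(f)-\nu(g)$. The axioms give the usual rule:
\begin{itemize}
\item[(V)] If exactly one term in a finite sum of nonzero elements has the least value, then the sum has that value. In particular, the sum is nonzero.
\end{itemize}

\begin{definition}
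Let $M\in\ZZ^{d\times n}$. The \emph{weight} of the monomial $x^u$ is $Mu$. For $0\ne F\in S$, let $\wei(F)$ be the least weight of a monomial of $F$. The \emph{initial form} $\init_M(F)$ is the sum of the terms of $F$ of that weight. The \emph{initial ideal} $\init_M(I)$ is generated by the initial forms of the nonzero elements of $I$. We put
\[
\Gamma_m=\{Mu\mid u\in\ZZ_{\ge0}^n,\ |u|=m\},\qquad \Gamma=\bigcup_{m\ge0}\Gamma_m .
\]
\end{definition}

Thus $\Gamma$ is the semi-group (with $0$) generated by the columns of $M$. If $M$ is the weighting matrix of $\nu$, then $\nu(\bar x^u)=Mu$.

\section{Valuations with a common weighting matrix}\label{sec:main}

Throughout this section $I\subset S$ is a homogeneous prime ideal, $A=S/I$ has Krull dimension $d$, and $\val$ is a full-rank valuation on $A$ with weighting matrix $M\in\ZZ^{d\times n}$. We begin with the linear algebra of the initial ideal.

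\begin{lemma}\label{lem:initial}
The ideal $J=\init_M(I)$ is bigraded by degree and weight, has the same Hilbert function as $I$, and contains no monomial.
\end{lemma}

\begin{proof}
For $a\in\Gamma_m$, let $I_{m,\succeq a}$ be the space of those $F\in I_m$ whose monomials all have weight $\succeq a$. Let $J_{m,a}$ be the space of their weight $a$ parts. The nonzero elements of $J_{m,a}$ are initial forms of elements of $I$. Since $I$ is homogeneous, every initial form of an element of $I$ lies in $\bigoplus J_{m,a}$. This sum is stable under multiplication by the variables, so it equals $J$.

For fixed $m$, the $J_{m,a}$ are the successive quotients of the finite filtration of $I_m$ by the $I_{m,\succeq a}$. Hence $\dim J_m=\dim I_m$.

A monomial in $J$ would lie in some $J_{m,a}$, so it would be the initial form of some $F\in I$. Applying (V) to the terms of $\bar F$ would give $\bar F\neq0$ in $A$, which is absurd.
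\end{proof}

The next two statements will be used for two different rings.

\begin{lemma}\label{lem:equal}
Let $R$ be a quotient of $S$ by a homogeneous prime ideal, of Krull dimension $d$. Let $\nu$ be a valuation on $R$ with weighting matrix $M$, and assume $\rank M=d$. If $f,g\in R$ are nonzero and homogeneous with $\nu(f)=\nu(g)$, then
\[
\nu(f-cg)\succ\nu(f)\ \text{ for some }c\in\CC,\qquad\text{and}\qquad \deg f=\deg g .
\]
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_d$ among the $\bar x_i$ with linearly independent values. Put $t=f/g$ and $\delta=\deg f-\deg g$, and note that $\nu(t)=0$. By (D1), the $d+1$ elements $t,y_1,\dots,y_d$ satisfy a relation
\begin{equation}\label{eq:relation}
\sum_{u\in U} p_u(t)\,y^u=0,
\end{equation}
where $U\subset\ZZ_{\ge0}^d$ is finite and nonempty and each $p_u\in\CC[T]$ is nonzero. For large $N$, each $g^Nt^ky^u$ arising here is a homogeneous element of $R$ of degree $N\deg g+k\delta+|u|$. Keeping only the terms of one degree, we may assume that $k\delta+|u|$ is the same for all terms $t^ky^u$ of \eqref{eq:relation}.

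The $y^u$ have pairwise distinct values, so by (V) some $p_u(t)$ has value different from $0$, possibly $\infty$. Splitting $p_u$ into linear factors, we find a root $c$ of $p_u$ with $\nu(t-c)\ne0$. Since $\nu(t)=0$, this forces $\nu(t-c)\succ0$ and $c\neq0$. The inequality says that $\nu(f-cg)\succ\nu(f)$. Having a nonzero root, $p_u$ involves two different powers $T^k$ and $T^l$. Then $k\delta=l\delta$, so $\delta=0$.
\end{proof}

\begin{proposition}\label{prop:count}
Under the assumptions on $R$, $\nu$ and $M$ in Lemma~\ref{lem:equal},
\[
S(R,\nu)=\Gamma\qquad\Leftrightarrow\qquad \dim R_m=|\Gamma_m|\ \text{ for all }m\ge0 .
\]
\end{proposition}

\begin{proof}
Let $V_m=\nu(R_m\setminus\{0\})$, and pick one element of $R_m$ for each value in $V_m$. By (V) these elements are linearly independent, so $V_m$ is finite. By Lemma~\ref{lem:equal}, the value of any nonzero element of $R_m$ can be raised by subtracting a multiple of one of them. As $V_m$ is finite, repeating this leads to $0$. The chosen elements are therefore a basis, and $\dim R_m=|V_m|$.

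By Lemma~\ref{lem:equal} again, the sets $V_m$ are pairwise disjoint. So by (V), every nonzero element of $R$ has the value of one of its homogeneous components. Thus
\[
S(R,\nu)=\bigsqcup_{m\ge0}V_m,\qquad\text{with}\quad \Gamma_m\subset V_m .
\]
Hence $S(R,\nu)=\Gamma$ if and only if $\Gamma_m=V_m$ for all $m$, that is, $|\Gamma_m|=\dim R_m$ for all $m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I\subset S$ be a homogeneous prime ideal such that $A=S/I$ has Krull dimension $d$. Let $\val:A\setminus\{0\}\to(\ZZ^d,\prec)$ be a full-rank valuation with weighting matrix $M$. The following are equivalent:
\begin{itemize}
\item[(a)] $S(A,\val)$ is generated by $\val(\bar x_1),\dots,\val(\bar x_n)$;
\item[(b)] $\rank M=d$ and $\dim A_m=|\Gamma_m|$ for all $m\ge0$;
\item[(c)] $\rank M=d$ and $\init_M(I)$ is prime.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\val$ has full rank, (a) implies $\rank M=d$. So (a)$\Leftrightarrow$(b) is Proposition~\ref{prop:count} for $(A,\val)$.

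Let $B=S/\init_M(I)$. By Lemma~\ref{lem:initial}, $B$ is bigraded by degree and weight, every monomial is nonzero in $B$, and
\begin{equation}\label{eq:B}
\dim A_m=\dim B_m=\sum_{a\in\Gamma_m}\dim B_{m,a},\qquad\text{where each }\dim B_{m,a}\ge1 .
\end{equation}

\noindent``(b)$\Rightarrow$(c)''\quad By \eqref{eq:B}, each $B_{m,a}$ is a line spanned by a monomial. A product of two nonzero bihomogeneous elements is then a nonzero multiple of a monomial, so it is nonzero. Order the bidegrees $(m,a)$ lexicographically. For any two nonzero elements of $B$, the product of their lowest components is a nonzero component of their product. Hence $B$ is a domain.

\smallskip
\noindent``(c)$\Rightarrow$(b)''\quad Now $B$ is a domain, and it has Krull dimension $d$ by \eqref{eq:B} and (D2). For $0\ne b\in B$, let $\nu(b)$ be the least weight of a nonzero component of $b$. Because $B$ is a domain, $\nu$ is a valuation. Its weighting matrix is $M$, and $S(B,\nu)=\Gamma$ by construction. Proposition~\ref{prop:count} for $(B,\nu)$ gives $|\Gamma_m|=\dim B_m=\dim A_m$.
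\end{proof}

The equality $\val=\val_M$, on which the proof in \cite{Bos21} is based, is now a consequence, and so is \cite[Corollary~2]{Bos21}. To state them, write
\[
\gr_\val(A)=\bigoplus_{a\in\ZZ^d}\{f\in A\mid \val(f)\succeq a\}/\{f\in A\mid\val(f)\succ a\}.
\]
Let $\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\ZZ^s$. When the first $s$ coordinates of $\val$ record the multi-degree, the \emph{Newton--Okounkov body} $\Delta(A,\val)$ is the slice of the closed convex cone over $S(A,\val)$ on which these coordinates all equal $1$.

\begin{corollary}
Assume that $I$ is multi-homogeneous and that the conditions of Theorem~\ref{thm:main} hold. Then:
\begin{itemize}
\item[(i)] $\val$ is homogeneous, that is, $\val(f)$ is the least value of a multi-homogeneous component of $f$;
\item[(ii)] for $f\neq0$, the value $\val(f)$ equals $\val_M(f):=\max\{\wei(F)\mid F\in S,\ \bar F=f\}$;
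\item[(iii)] $S/\init_M(I)\cong\gr_\val(A)$, and the $\bar x_{ij}$ form a Khovanskii basis, that is, their classes generate $\gr_\val(A)$;
\item[(iv)] if $\val(\bar x_{ij})\in\{\epsilon_i\}\times\ZZ^{d-s}$ for all $i,j$, then $\Delta(A,\val)=\sum_{i=1}^s\conv\{\val(\bar x_{ij})\mid 1\le j\le k_i\}$.
\end{itemize}
\end{corollary}

\begin{proof}
For each $a\in\Gamma$ choose a monomial $z_a\in S$ of weight $a$. The sets $\Gamma_m$ are disjoint, so $z_a$ has degree $m$ for $a\in\Gamma_m$. By the proofs of Proposition~\ref{prop:count} and Theorem~\ref{thm:main}, the $z_a$ give a basis of $A$ and a basis of $B$. By (V),
\begin{equation}\label{eq:adapted}
\val\Big(\sum_a c_a\bar z_a\Big)=\min\{a\mid c_a\ne0\}.
\end{equation}
This proves (i). It also gives a lift $F$ of $f$ with $\wei(F)=\val(f)$. Every lift satisfies $\wei(F)\preceq\val(f)$, so (ii) follows.

By \eqref{eq:adapted}, the classes of the $\bar z_a$ form a basis of $\gr_\val(A)$. Consider the homomorphism $S\to\gr_\val(A)$ sending $x_{ij}$ to the class of $\bar x_{ij}$. It kills $\init_M(F)$ for $0\neq F\in I$, because modulo $I$ this form is a combination of monomials of greater weight. The induced map $B\to\gr_\val(A)$ takes a basis to a basis, which proves (iii).

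Finally, the cone over $\Gamma$ consists of the sums $\sum\lambda_{ij}\val(\bar x_{ij})$ with $\lambda_{ij}\ge0$, and it is closed. Its slice is given by $\sum_j\lambda_{ij}=1$ for every $i$, which proves (iv).
\end{proof}

\begin{example}
Order $\ZZ^2$ lexicographically, and let $\val$ be the lowest-term valuation on $\CC[p,q]$ with $\val(p)=(0,1)$ and $\val(q)=(1,0)$.

Present $A=\CC[p^2,pq,q^2]$ by the generators $p^2,\ p^2+pq,\ q^2$, so that $I=\langle(x_2-x_1)^2-x_1x_3\rangle$. Then $M$ has rank $2$, and the three conditions fail together. The value $\val(pq)=(1,1)$ is not in $\Gamma$, we have $|\Gamma_1|=2<3=\dim A_1$, and $\init_M(I)=\langle(x_2-x_1)^2\rangle$.

Now present $A=\CC[p,q]$ by the generators $p$ and $p+q$. Then $\init_M(I)=0$ is prime, but $M$ has rank $1$ and $\val(q)\notin\Gamma$. So the rank condition in (c) cannot be dropped.
\end{example}

\end{document}
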